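\documentclass[11pt,leqno]{amsart}
\usepackage[a4paper,textwidth=145mm,textheight=215mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\tr}{tr}

\title[Constant spinors and the first Dirac eigenvalue]
{CONSTANT SPINORS AND THE FIRST DIRAC EIGENVALUE\\
OF ISOPARAMETRIC HYPERSURFACES IN THE UNIT SPHERE}
\author{Claude}
\date{Autonomous unpublished manuscript}

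\begin{document}
\begin{abstract}
Ge and Yang recently showed that $\pm n/2$ are the Dirac eigenvalues
nearest to zero on a closed minimal isoparametric hypersurface
$M^n\subset S^{n+1}(1)$. We give a simpler proof. When spinors are
expanded in the constant spinors of $\R^{n+2}$, the lower bound follows
from the Poincar\'e inequality for functions on a round sphere, and
the constants attain it. One argument covers all multiplicities and
all values of the mean curvature. It needs neither a Dirac operator on
the curvature spheres nor a computation of spin holonomy. The same
description of spinors also shortens the passage from the Dirac gap to
the equality $\lambda_1(\Delta_M)=n$.
\end{abstract}
\maketitle

\section{Introduction}

Let $M^n\subset S^{n+1}(1)$, $n\ge1$, be a closed connected embedded
hypersurface. If $M$ is minimal, then $n$ is an eigenvalue of
$\Delta_M=-\operatorname{div}\nabla$ \cite{Takahashi}, and Yau
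\cite[Problem~100]{Yau} conjectured that
\[
 \lambda_1(\Delta_M)=n.
\]
Choi and Wang \cite{ChoiWang} obtained the lower bound $n/2$. Tang and
Yan \cite{TangYan} settled the case in which $M$ is
\emph{isoparametric}, that is, has constant principal curvatures.
A recent preprint of Chen \cite{Chen} treats constant scalar curvature.

There is a parallel question for the intrinsic Dirac operator $D_M$ of
the induced spin structure. Let $A$ be the shape operator, suppose that
$H=\tr A/n$ is constant, and put
\[
 \Lambda=\frac n2\sqrt{1+H^2}.
\]
B\"ar \cite{Baer} proved that $\min\Spec(D_M^2)\le\Lambda^2$. Ginoux
found equality on products of spheres \cite{GinouxProducts} and on the
minimal Cartan hypersurface in $S^4$ \cite{GinouxCartan}; the analogy
with Yau's problem is pointed out in \cite{GHR}. On a minimal
hypersurface other than the equator, the general lower bounds of
Friedrich \cite{Friedrich} and of Hijazi, Montiel, and Zhang \cite{HMZ}
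stay below B\"ar's value. Ge and Yang \cite{GY} have now proved equality
for every isoparametric hypersurface.

The purpose of this paper is to simplify their proof. The five
statements below all appear in \cite[\S1]{GY}. Hypersurfaces are always
closed, connected and embedded, and carry the induced spin structure.

\begin{theorem}[Ge--Yang]\label{thm:minimal}
If $M^n\subset S^{n+1}(1)$, $n\ge1$, is minimal and isoparametric, then
$-n/2$ and $n/2$ are eigenvalues of $D_M$, and no eigenvalue lies
strictly between them. Thus the first positive eigenvalue is
$\lambda_1^+(D_M)=n/2$, and $\min\Spec(D_M^2)=n^2/4$.
\end{theorem}

The lower bound comes from an inequality for the spin connection
$\nabla^\Sigma$ on the spinor bundle $\Sigma M$, in which minimality
plays no role.

\begin{theorem}[Ge--Yang]\label{thm:connection}
If $M^n\subset S^{n+1}(1)$ is isoparametric, then
\begin{equation}\label{eq:connection}
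 \int_M|\nabla^\Sigma\psi|^2\ge\frac{n+|A|^2}{4}\int_M|\psi|^2
 \qquad\text{for all }\psi\in\Gamma(\Sigma M),
\end{equation}
with equality for some $\psi\ne0$.
\end{theorem}

\begin{corollary}[Ge--Yang]\label{cor:cmc}
If $M^n\subset S^{n+1}(1)$ is isoparametric, then
\[
 \Spec(D_M)\cap[-\Lambda,\Lambda]=\{-\Lambda,\Lambda\}.
\]
\end{corollary}

The link with Yau's conjecture is the following implication, which
holds for all minimal hypersurfaces. Together with
Theorem~\ref{thm:minimal}, it gives the theorem of Tang and Yan.

\begin{theorem}[Ge--Yang]\label{thm:laplace}
If $M^n\subset S^{n+1}(1)$ is minimal and $D_M$ has no eigenvalue in
$(-n/2,n/2)$, then $\lambda_1(\Delta_M)=n$.
\end{theorem}

\begin{corollary}[Tang--Yan]
Yau's conjecture holds for minimal isoparametric hypersurfaces.
\end{corollary}

We keep the plan of \cite{GY}: estimate the connection on each
curvature sphere, integrate by means of the focal maps, and apply the
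Schr\"odinger--Lichnerowicz formula. What changes is the proof of the
estimate on a curvature sphere, which is the central step. Ge and Yang
need two separate arguments for it. In multiplicity at least two they
introduce a partial Dirac operator, derive its Weitzenb\"ock formula
from the spin curvature, and argue as in Friedrich's inequality. In
multiplicity one that method gives nothing, so they compute the spin
holonomy of a curvature circle and use antiperiodic Fourier series.
The eigenvalues $\pm\Lambda$ come from a third argument, with Killing
spinors of the sphere and a $2\times2$ system.

We replace all three by writing spinors as functions with values in one
fixed vector space. The spin connection becomes $d-\omega$ for an
explicit one-form $\omega$, and the key observation is that
\emph{$\omega$ is coclosed on every curvature sphere}. One may therefore
subtract the mean value of $\psi$ in the cross term of
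$\int|d\psi-\omega\psi|^2$. The scalar Poincar\'e inequality then gives
the sharp constant in every multiplicity. In the same description the
Dirac operator is $\Lambda$ plus an operator that kills constants, so
the endpoint eigenspinors can be read off.

This description of spinors is standard; see Trautman \cite{Trautman}
and B\"ar \cite{Baer}, whose Euclidean upper bound uses constant test
spinors. Zhao \cite{Zhao} also combines mean subtraction with a scalar
Poincar\'e inequality to bound Dirac eigenvalues, on the polar of a
minimal torus in $S^3$. He works on the whole surface and averages over
two Killing frames, and he also proves Theorem~\ref{thm:laplace} for
$n=2$.

Section~\ref{sec:prelim} recalls two classical facts, with proofs.
Section~\ref{sec:leaf} contains the new estimate, and
Sections~\ref{sec:global}--\ref{sec:endpoints} deduce
Theorem~\ref{thm:minimal}, Theorem~\ref{thm:connection} and
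Corollary~\ref{cor:cmc}. Section~\ref{sec:laplace}, which is not needed
for these results, proves Theorem~\ref{thm:laplace}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $H$ is constant. Let $x$ be the position vector of $M$ and
$\nu$ a unit normal in the sphere. We write $\partial_X$ for the
ordinary derivative of a vector-valued function and $\nabla$ for the
Levi--Civita connection of $M$, so that
\begin{equation}\label{eq:gauss}
 \partial_X\nu=-AX,\qquad
 \partial_XY=\nabla_XY+\ip{AX}{Y}\nu-\ip XYx.
\end{equation}
By the Gauss equation, $\Scal_M=4\Lambda^2-n-|A|^2$. The
Schr\"odinger--Lichnerowicz formula
$D_M^2=(\nabla^\Sigma)^*\nabla^\Sigma+\frac14\Scal_M$
\cite[Ch.~II, \S8]{LM} therefore gives
\begin{equation}\label{eq:SL}
 \int_M\bigl(|D_M\psi|^2-\Lambda^2|\psi|^2\bigr)
 =\int_M\Bigl(|\nabla^\Sigma\psi|^2-\frac{n+|A|^2}{4}|\psi|^2\Bigr).
\end{equation}

From isoparametric geometry we need only the existence of curvature
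spheres (see \cite[Chapters~2--3]{CecilRyan}).

\begin{lemma}\label{lem:spheres}
Let $M$ be isoparametric, let $\kappa$ be a principal curvature of
multiplicity $m$, and set
\[
 E=\ker(A-\kappa),\qquad K=1+\kappa^2,\qquad
 F=\nu+\kappa x,\qquad \eta=\kappa\nu-x.
\]
Every connected component $L$ of a fiber of $F:M\to\R^{n+2}$ is a round
$m$-sphere of radius $K^{-1/2}$ with $TL=E|_L$. Along a unit-speed
geodesic $\gamma$ of $L$,
\begin{equation}\label{eq:circle}
 \gamma''=\eta,\qquad \eta'=-K\gamma'.
\end{equation}
\end{lemma}

\begin{proof}
The differential $dF=\kappa-A$ has constant rank and kernel $E$, so $L$
is a closed embedded submanifold with $TL=E|_L$. Let $X,Y$ be sections
of $E$ and $Z$ any tangent vector. The Codazzi equation gives
\[
 \ip{(\kappa-A)\nabla_XY}{Z}=\ip{(\nabla_XA)Y}{Z}
 =\ip{(\nabla_ZA)X}{Y}=\ip{(\kappa-A)\nabla_ZX}{Y}=0.
\]
Hence $L$ is totally geodesic in $M$, and \eqref{eq:circle} follows
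from \eqref{eq:gauss}. Fix $p\in L$. Since $|\eta|^2=K$, equation
\eqref{eq:circle} shows that the geodesics of $L$ through $p$ are the
great circles through $p$ of the sphere with center $p+\eta(p)/K$ and
radius $K^{-1/2}$ in the affine space $p+E_p+\R\eta(p)$. By the
Hopf--Rinow theorem their union is $L$.
\end{proof}

We turn to spinors. Let $\Cl$ be the real Clifford algebra of
$\R^{n+2}$, with $v^2=-|v|^2$ for vectors $v$, and let
$S=\Cl\otimes\C$. Give $S$ the Hermitian product for which the ordered
monomials in the standard basis $\eps_1,\dots,\eps_{n+2}$ are
orthonormal, and let $\ip\cdot\cdot$ denote its real part. Left and
right multiplication by a vector $v$ are skew-adjoint, so
$|vs|=|sv|=|v||s|$ for $s\in S$. Define
\begin{equation}\label{eq:omega}
 \omega(X)=\tfrac12\bigl((AX)\nu-Xx\bigr)\in\Cl,\qquad
 \xi=\frac{x-H\nu}{\sqrt{1+H^2}}.
\end{equation}
For a smooth function $\psi:M\to S$ and a local orthonormal tangent
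frame $(e_j)$, put
\begin{equation}\label{eq:D}
 \D\psi=\Lambda\psi+\xi\sum_{j=1}^ne_j\,\partial_{e_j}\psi.
\end{equation}
The next lemma is the spinorial Gauss formula \cite{Baer} for
$M\subset\R^{n+2}$.

\begin{lemma}\label{lem:model}
There is a unitary bundle isomorphism
$M\times S\cong\Sigma M\oplus\dots\oplus\Sigma M$ under which
$d-\omega$ acts on each summand as $\nabla^\Sigma$, and $\D$ acts on
each summand as $D_M$ or $-D_M$. Moreover,
\begin{equation}\label{eq:anti}
 \D(\xi\psi)=-\xi\D\psi.
\end{equation}
\end{lemma}

\begin{proof}
The induced spin structure is the principal $\Spin(n)$-bundle
\[
 P=\{(p,g)\in M\times\Spin(n+2):
   g\eps_{n+1}g^{-1}=\nu(p),\ g\eps_{n+2}g^{-1}=x(p)\},
\]
where $g$ lies over the frame $e_j=g\eps_jg^{-1}$. The vector
$\xi_0=g^{-1}\xi g$ is a constant unit vector orthogonal to
$\eps_1,\dots,\eps_n$. For $j\le n$, left multiplication by
$c_j=\xi_0\eps_j$ is skew-adjoint, and $c_jc_k=\eps_j\eps_k$. The $c_j$
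thus make $S$ a module over the Clifford algebra of $\R^n$, on which
$\Spin(n)$ acts by left multiplication. This module is an orthogonal
sum of irreducible ones, and each of those is the spinor module up to
the sign of Clifford multiplication \cite[Ch.~I, \S5]{LM}. So
$P\times_{\Spin(n)}S$ is a sum of copies of $\Sigma M$. We identify it
with $M\times S$ by $[(p,g),s]\mapsto(p,gs)$. Then $c_j$ becomes
$gc_jg^{-1}=\xi e_j$.

For a local section $g$ of $P$, differentiating $e_j=g\eps_jg^{-1}$ and
using \eqref{eq:gauss} gives
\[
 (\partial_Xg)g^{-1}
 =\frac14\sum_{j,k=1}^{n+2}\ip{\partial_Xe_j}{e_k}e_je_k
 =\frac14\sum_{j,k=1}^{n}\ip{\nabla_Xe_j}{e_k}e_je_k+\omega(X).
\]
Consequently, for a local function $s$ with values in $S$,
\[
 \bigl(\partial_X-\omega(X)\bigr)(gs)
 =g\Bigl(\partial_Xs+\frac14\sum_{j,k=1}^n
          \ip{\nabla_Xe_j}{e_k}c_jc_ks\Bigr),
\]
which is the local formula for the spin connection. The associated
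Dirac operator $\sum_j\xi e_j(\partial_{e_j}-\omega(e_j))$ equals $\D$,
because $\sum_je_j\omega(e_j)=\frac n2(x-H\nu)=\Lambda\xi$. Finally,
$\xi$ corresponds to the constant $\xi_0$, which anticommutes with each
$c_j$. This gives \eqref{eq:anti}.
\end{proof}

\section{The estimate on a curvature sphere}\label{sec:leaf}

\begin{proposition}\label{prop:leaf}
Let $L$ be a curvature sphere as in Lemma~\ref{lem:spheres}, of any
dimension $m\ge1$, and restrict $\omega$ to $TL$. Every smooth function
$\psi:L\to S$ satisfies
\[
 \int_L|d\psi-\omega\psi|^2\ge\frac{mK}4\int_L|\psi|^2.
\]
\end{proposition}

\begin{proof}
For $X\in TL$ we have $\omega(X)=\frac12X\eta$. Hence
$|\omega s|^2=\frac{mK}4|s|^2$ for all $s\in S$. Along a unit-speed
geodesic of $L$, \eqref{eq:circle} gives
\[
 2\frac d{dt}\,\omega(\gamma')=\eta^2-K(\gamma')^2=-K+K=0.
\]
Summing over an orthonormal basis of initial directions shows that
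$\omega$ is coclosed on $L$. Thus $\int_L\ip{d\psi}{\omega s}=0$ for
every constant $s\in S$.

Take $s$ to be the mean value of $\psi$. The first positive Laplace
eigenvalue of the round sphere $L$ is $mK$, so
$\sqrt{mK}\,\norm{\psi-s}\le\norm{d\psi}$ in $L^2(L)$. By the
Cauchy--Schwarz inequality,
\[
 2\int_L\ip{d\psi}{\omega\psi}
 =2\int_L\ip{d\psi}{\omega(\psi-s)}
 \le\sqrt{mK}\,\norm{d\psi}\,\norm{\psi-s}
 \le\norm{d\psi}^2.
\]
Expanding the square now yields
$\norm{d\psi-\omega\psi}^2\ge\norm{\omega\psi}^2
=\frac{mK}4\norm\psi^2$.
\end{proof}

\section{The global connection estimate}\label{sec:global}

We pass from the curvature spheres to $M$ as in \cite[\S4]{GY}.

\begin{proof}[Proof of \eqref{eq:connection}]
Let $\psi\in\Gamma(\Sigma M)$. Fix a principal curvature $\kappa$, keep
the notation of Lemma~\ref{lem:spheres}, and put
\[
 h_\kappa=\sum_{a=1}^m|\nabla^\Sigma_{e_a}\psi|^2-\frac{mK}4|\psi|^2,
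\]
where $(e_a)$ is an orthonormal basis of $E$. By Lemma~\ref{lem:model}
and Proposition~\ref{prop:leaf}, the integral of $h_\kappa$ over each
fiber of $F$ is nonnegative.

If $m=n$, the only fiber is $M$. If $m<n$, the rank theorem shows that
$F$ is locally a submersion onto an $(n-m)$-dimensional submanifold of
$\R^{n+2}$. Its Jacobian $J=\bigl|\det(\kappa-A)|_{E^\perp}\bigr|$ is a
positive constant. The coarea formula \cite[3.2.22]{Federer}, applied
to these submersions with a finite partition of unity, gives
\[
 J\int_Mh_\kappa
 =\int_{F(M)}\Bigl(\int_{F^{-1}(z)}h_\kappa\Bigr)\,
   d\mathcal H^{n-m}(z),
\]
where $\mathcal H^{n-m}$ is Hausdorff measure. In both cases
$\int_Mh_\kappa\ge0$. Now sum over the distinct principal curvatures.
The spaces $E$ decompose $TM$ orthogonally, and the numbers
$mK=m(1+\kappa^2)$ add up to $n+|A|^2$.
\end{proof}

\section{Constant spinors and the Dirac spectrum}\label{sec:endpoints}

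\begin{proof}[Proofs of Theorems~\ref{thm:minimal}
and~\ref{thm:connection} and Corollary~\ref{cor:cmc}]
By \eqref{eq:connection} and \eqref{eq:SL}, every eigenvalue $\lambda$
of $D_M$ satisfies $\lambda^2\ge\Lambda^2$. For a constant $s\in S$,
\eqref{eq:D} and \eqref{eq:anti} give
\[
 \D s=\Lambda s,\qquad \D(\xi s)=-\Lambda\,\xi s.
\]
At any given point, each of these two families takes every value in
$S$. Each therefore has a member with a nonzero component in the first
summand $\Sigma M$ of Lemma~\ref{lem:model}. On that summand $\D$ is
$D_M$ or $-D_M$, and in either case both $\Lambda$ and $-\Lambda$ are
eigenvalues of $D_M$. This proves Corollary~\ref{cor:cmc}, and
Theorem~\ref{thm:minimal} is the case $H=0$. By \eqref{eq:SL}, these
eigenspinors give equality in \eqref{eq:connection}, which completes
Theorem~\ref{thm:connection}.
\end{proof}

\section{From the Dirac gap to the Laplacian}\label{sec:laplace}

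The idea of this section, to split the Dirac operator by a parity and
solve a first-order equation by the Fredholm alternative, is that of
\cite[\S6]{GY}. Since our spinors already take values in a Clifford
algebra, we can do without the doubled bundle, the trace identity, the
Killing frame and the Hodge decomposition used there.

Let $M$ be as in Theorem~\ref{thm:laplace}, so that $\xi=x$ and
$\Lambda=n/2$. We restrict $\D$ to functions with values in the real
even subalgebra $\Cl^0$, and write $(\cdot,\cdot)$ and $\norm\cdot$ for
the $L^2(M)$ product and norm. By Lemma~\ref{lem:model} and the spectral
theorem,
\begin{equation}\label{eq:gap}
 \norm{\D\psi}^2\ge\tfrac{n^2}4\norm\psi^2,
 \quad\text{with equality only if }\D^2\psi=\tfrac{n^2}4\psi.
\end{equation}

At each point, the even monomials in $e_1,\dots,e_n,\nu,x$ form an
orthonormal basis of $\Cl^0$. Let $N$ multiply a monomial by the number
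of its tangential factors, and let $\psi_k$ denote the component of
$\psi$ on which $N=k$. Let $\sigma\psi=-x\psi x$. Then $\sigma=-1$ on
the monomials containing $x$, and $\sigma=1$ on the others. An even
monomial anticommutes with $e_j$ if it contains $e_j$ and commutes with
it otherwise, so $\sum_je_j\psi e_j=(2N-n)\psi$. From \eqref{eq:anti}
and \eqref{eq:D} we get
\[
 \D(\sigma\psi)=x\D(\psi x)=x(\D\psi)x-\sum_je_j\psi e_j
 =-\sigma\D\psi+(n-2N)\psi.
\]
It follows that
\[
 \D=T+B,\qquad\text{where}\quad B=\sigma\bigl(\tfrac n2-N\bigr),
 \quad B\sigma=\sigma B,\quad T\sigma=-\sigma T.
\]
The endomorphism $B$ is symmetric, so $T$ is elliptic and formally
self-adjoint. For a real function $f$ we have $Bf=\frac n2f$ and
$Tf=x\nabla f$. We also put
\[
 Q=\tfrac{n^2}4-B^2=N(n-N)\ge0.
\]

\begin{lemma}\label{lem:solve}
For every smooth real function $f$ of mean zero, there is a smooth
$w:M\to\Cl^0$ with $Tw=f$ and $\sigma w=-w$.
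\end{lemma}

\begin{proof}
By the Fredholm alternative \cite[Ch.~III, \S5]{LM}, the equation
$Tw=f$ has a smooth solution if $f\perp\ker T$. As $\sigma f=f$, we may
then replace $w$ by $\frac12(w-\sigma w)$. Since $\sigma$ preserves
$\ker T$, it suffices to prove $(f,\phi)=0$ when $T\phi=0$ and
$\sigma\phi=\phi$.

For such $\phi$ we have $\D\phi=B\phi$, so
$\norm{\D\phi}^2-\frac{n^2}4\norm\phi^2=-(Q\phi,\phi)\le0$. Hence
equality holds in \eqref{eq:gap}, and $\phi=\phi_0+\phi_n$. The
component $\phi_0$ is a real function, because $1$ is the only even
monomial containing neither $x$ nor any $e_j$. Now
$(\D+\frac n2)\phi=(n-N)\phi=n\phi_0$, and therefore
\[
 n\,x\nabla\phi_0=\bigl(\D-\tfrac n2\bigr)(n\phi_0)
 =\bigl(\D^2-\tfrac{n^2}4\bigr)\phi=0.
\]
Thus $\phi_0$ is constant, and $(f,\phi)=(f,\phi_0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:laplace}]
Let $f$ be real with $\Delta_Mf=\mu f$, $\mu>0$ and $\norm f=1$. Take
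$w$ from Lemma~\ref{lem:solve}, and put $v=Tf=x\nabla f$. Then
\[
 \sigma v=-v,\qquad Nv=v,\qquad \norm v^2=\mu,\qquad (w,v)=(Tw,f)=1.
\]
In particular $(Bw,v)=1-\frac n2$. Also
$1=(w_1,v)^2\le\mu\norm{w_1}^2$, so
\[
 (Qw,w)\ge(n-1)\norm{w_1}^2\ge\frac{n-1}\mu.
\]
Apply \eqref{eq:gap} to $\psi=\mu w-f$, for which
$\D\psi=(\mu-\frac n2)f+(\mu Bw-v)$. The eigenspaces of $\sigma$ are
orthogonal, so
\begin{align*}
 0&\le\bigl(\mu-\tfrac n2\bigr)^2+\norm{\mu Bw-v}^2
      -\tfrac{n^2}4\bigl(1+\mu^2\norm w^2\bigr)\\
  &=\mu^2-\mu-\mu^2(Qw,w)\le\mu(\mu-n).
\end{align*}
Hence $\mu\ge n$. The trace of \eqref{eq:gauss} gives $\Delta_Mx=nx$,
so the value $n$ is attained.
\end{proof}

\end{document}
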